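\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Differentially subordinate harmonic functions]{On Burkholder's problem for differentially subordinate harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $p^*-1$ is the best constant in Burkholder's inequality for differentially subordinate real harmonic functions in every dimension $n\geq 3$. In the plane, for $p\neq 2$, the best constant lies strictly between $\cot(\pi/2p^*)$ and $p^*-1$.
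\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a domain in $\R^n$, $n\geq 2$, with a distinguished point $\xi$. Given two harmonic functions $u$, $v$ on $D$, one calls $v$ \emph{differentially subordinate} to $u$ if
\begin{equation}\label{sub}
|v(\xi)|\leq |u(\xi)|\qquad\mbox{and}\qquad |\nabla v|\leq |\nabla u|\quad\mbox{on }D.
\end{equation}
For $1<p<\infty$ put $q=p/(p-1)$, $p^*=\max\{p,q\}$ and
$$\|u\|_p=\sup_{D_0}\left(\int_{\partial D_0}|u|^p\,d\mu_{D_0}\right)^{1/p}.$$
Here $D_0$ runs over the relatively compact subdomains of $D$ containing $\xi$, and $\mu_{D_0}$ is the harmonic measure of $D_0$ at $\xi$. The model example of \eqref{sub} is a pair of conjugate functions on the unit disc $\D$, with $\xi=0$ and $v(0)=0$. For such pairs M. Riesz proved that $\|v\|_p\leq C\|u\|_p$, and Pichorides \cite{Pi} and Cole found that the least $C$ is $\cot(\pi/2p^*)$. In 1989 Burkholder \cite{Bu2} discovered that the Cauchy--Riemann equations are not needed for an estimate of this kind. On any domain, and even for functions with values in a Hilbert space, \eqref{sub} alone gives
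\begin{equation}\label{burk}
\|v\|_p\leq (p^*-1)\|u\|_p.
\end{equation}

The constant $p^*-1$ is optimal for martingale transforms \cite{Bu1}, and Burkholder asked for the best constant in \eqref{burk}. Ba\~nuelos and Wang \cite{BW} showed that it equals $\cot(\pi/2p^*)$ for real functions which also satisfy $\nabla u\cdot\nabla v=0$. Several weak type analogues have been settled as well, with orthogonality by Choi \cite{Ch} and Janakiraman \cite{Ja}, and without it by Burkholder \cite{Bu4} and Os\c ekowski \cite{Os}. For \eqref{burk} itself, as far as we know, the best constant has only been located in the interval $[\cot(\pi/2p^*),p^*-1]$. See Os\c ekowski and Yaroslavtsev \cite[Remarks 4.39 and 4.40]{OY}, where the problem is recorded as open. The difficulty is that the extremal martingales switch many times between the relations $dg=df$ and $dg=-df$, while a relation $\nabla v=\pm\nabla u$ which holds on an open set holds everywhere.

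We answer Burkholder's question. Let $K_p(D,\xi)$ be the least constant which can replace $p^*-1$ in \eqref{burk} for real-valued $u$, $v$.

\begin{theorem}\label{main1}
Let $1<p<\infty$ and let $D\subset \R^n$ be a bounded domain with $C^\infty$ boundary. If $n\geq 3$, then $K_p(D,\xi)=p^*-1$. If $n=2$, then $p^*-1$ is the best constant for complex-valued $u$ and real-valued $v$.
\end{theorem}

This leaves out real functions of two variables. For them, neither endpoint of the above interval is the answer. We abbreviate $K_p(\D,0)$ to $K_p$.

\begin{theorem}\label{main2}
If $1<p<\infty$ and $p\neq 2$, then
$$\cot\frac{\pi}{2p^*}<K_p<p^*-1.$$
Moreover, the supremum of $K_p(D,\xi)$ over all planar domains is less than $p^*-1$.
\end{theorem}

We do not determine the exact value of $K_p$.

A related work is the paper \cite{BO} of Ba\~nuelos and Os\c ekowski. They computed the four-variable Bellman function $\mathcal{B}_p$ of Nazarov, Treil and Volberg by writing it as an abstract supremum, reducing that supremum to a family of two-variable problems, and matching the result with martingales which zigzag in the plane. Our arguments have two points of contact with this work. For Theorem \ref{main1} we show that zigzag martingales can be imitated by harmonic functions obeying \eqref{sub} at every point, so that $\mathcal{B}_p$ is also the Bellman function of the harmonic problem. For Theorem \ref{main2} we adjoin the holomorphic quotient $\omega=v_z/u_z$ to the variables $u$, $v$. The resulting Bellman function again has four real variables, and we study it through the two-variable problems in which $\omega$ is frozen.

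Some other ingredients have known ancestors. Modelling martingale differences by oscillations of rapidly growing frequency goes back to Bourgain \cite{Bo}. Adding oscillations while keeping a strict differential inequality is the method of convex integration \cite{Na,MS}, and iterated boundary corrections of harmonic gradients in $\R^3$ appear in Wolff \cite{Wo}. The gluing of analytic discs in Lemma \ref{glue} is adapted from Poletsky \cite{Po} and Bu and Schachermayer \cite{BS}.

Section 2 introduces the Bellman function of the harmonic problem and states an approximation theorem for martingales. Section 3 prepares a gradient estimate, which is used in Section 4 to prove the approximation theorem and Theorem \ref{main1}. The two inequalities of Theorem \ref{main2} occupy Sections 5 and 6.

\section{An abstract formula for the harmonic problem}

In Sections 2--4, $D$ is a bounded domain with $C^\infty$ boundary and $\mu$ is its harmonic measure at $\xi$. This measure is absolutely continuous with respect to surface measure. If $u$ is harmonic in $D$ and continuous on $\overline D$, then $\|u\|_p$ is the norm of $u$ in $L^p(\mu)$.

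We first recall the real-valued case of the result of \cite{BO}. Let $\mathcal{D}$ be the set of $(\zeta,\eta,Z,H)\in\R^4$ with $Z\geq|\zeta|^p$ and $H\geq|\eta|^q$. Following Nazarov and Treil \cite{NT}, put
\begin{equation}\label{defB}
\mathcal{B}_p(\zeta,\eta,Z,H)=\sup\big\{\E g_\infty h_\infty-\E g_\infty\,\E h_\infty\big\}.
\end{equation}
The competitors are the real dyadic martingales $f$, $g$, $h$ with $f_0=\zeta$, $h_0=\eta$, $\E|f_\infty|^p\leq Z$, $\E|h_\infty|^q\leq H$, whose differences satisfy $|dg_k|\leq|df_k|$ for $k\geq1$. One has $0\leq\mathcal{B}_p\leq(p^*-1)Z^{1/p}H^{1/q}$ and
\begin{equation}\label{conc}
\mathcal{B}_p(X)-\frac{\mathcal{B}_p(X+d)+\mathcal{B}_p(X-d)}{2}\geq|d_1||d_2|\qquad\mbox{whenever }X\pm d\in\mathcal{D}.
\end{equation}
The function $\mathcal{B}_p$ is found explicitly in \cite{BO}. In particular, for $1<p\leq2$ and $|\eta|^qZ\geq|\zeta|^pH$ it equals $(p-1)^{-1}(Z-|\zeta|^p)^{1/p}(H-|\eta|^q)^{1/q}$, and $\mathcal{B}_p(\zeta,\eta,Z,H)=\mathcal{B}_q(\eta,\zeta,H,Z)$ for all $p$. Hence
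\begin{equation}\label{value}
\mathcal{B}_p(0,0,1,1)=p^*-1.
\end{equation}

The harmonic counterpart of \eqref{defB} is
$$\mathbb{H}_p(\zeta,\eta,Z,H)=\sup\left\{\int_{\partial D}vh\,d\mu-v(\xi)h(\xi)\right\},$$
where $u,v,h\in C(\overline D)$ are real and harmonic, $u(\xi)=\zeta$, $h(\xi)=\eta$, $\|u\|_p^p\leq Z$, $\|h\|_q^q\leq H$ and $|\nabla v|\leq|\nabla u|$.

\begin{theorem}\label{bell}
If $n\geq3$, then $\mathbb{H}_p=\mathcal{B}_p$ in the interior of $\mathcal{D}$.
\end{theorem}

One inequality follows from the usual Bellman function argument.

\begin{proof}[Proof of $\mathbb{H}_p\leq\mathcal{B}_p$]
Take $u,v,h$ as above and $\delta>0$. Extend the boundary values of $|u|^p$ and $|h|^q$ harmonically, and add positive constants so that the resulting functions $\tilde Z$, $\tilde H$ take the values $Z+\delta$, $H+\delta$ at $\xi$. Then $\Theta=(u,h,\tilde Z,\tilde H)$ maps $\overline D$ into a compact subset of the interior of $\mathcal{D}$. In this interior $\mathcal{B}_p$ is continuous, being locally bounded and midpoint concave. A mollification $B$ of $\mathcal{B}_p$ inherits \eqref{conc}, so in any orthonormal frame
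$$\Delta B(\Theta)\leq-2\sum_j|\partial_ju||\partial_jh|.$$
At a given point, choose a frame containing the two bisectors of the lines spanned by $\nabla u$ and $\nabla h$. The sum is then $|\nabla u||\nabla h|$. Thus $B(\Theta)+vh$ is superharmonic, and since $B\geq0$,
$$\int_{\partial D} vh\,d\mu-v(\xi)h(\xi)\leq B(\zeta,\eta,Z+\delta,H+\delta).$$
Now remove the mollification and let $\delta\to0$.
\end{proof}

The reverse inequality rests on the next statement. A triple $\bu=(u,v,a)$ of real harmonic functions of class $C^\infty(\overline D)$ will be called \emph{admissible} if
$$|\nabla v|^2<|\nabla u|^2+|\nabla a|^2\quad\mbox{on }\overline D,$$
and if, in addition, $a\equiv0$ when $n\geq3$. For $n=2$ the function $a$ will serve as the imaginary part of the dominating function.

\begin{theorem}\label{approx}
Let $(f_k,g_k)_{k=0}^N$ be an $\R^2$-valued martingale on a finite probability space, with $(f_0,g_0)$ constant. Assume that $dg_k=\kappa_kdf_k$ for $k\geq1$, where $(\kappa_k)$ is predictable with values in $(-1,1)$. Then there is a uniformly bounded sequence of admissible triples $(u_j,v_j,a_j)$, equal to $(f_0,g_0,0)$ at $\xi$, such that $a_j\to0$ uniformly and the law of $(u_j,v_j)$ under $\mu$ converges weakly to the law of $(f_N,g_N)$.
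\end{theorem}

\section{Gradient bounds for oscillating harmonic functions}

Let $\nu$ be the inner unit normal and $\nabla_T$ the tangential gradient on $\partial D$. Points of $\overline D$ near the boundary are written as $x=x'+d\,\nu(x')$, with $x'\in\partial D$ and $d\geq0$.

Fix real $\chi,\phi\in C^\infty(\partial D)$ such that $0\leq\chi\leq1$ and $\nabla_T\phi\neq0$ on $\Sigma=\operatorname{supp}\chi$. Put
$$\mathbf{n}=\nabla_T\phi+i|\nabla_T\phi|\nu,\qquad \Pi(x')=\operatorname{span}_\R\{\nabla_T\phi(x'),\nu(x')\}.$$
By a \emph{profile} we mean a complex polynomial $F$ with $F(0)=0$ and $F'\neq0$ on $\overline\D$. Given a profile and $\lambda\geq1$, let $w_\lambda$ be the harmonic function on $D$ with boundary values $\chi\Re F(e^{i\lambda\phi})$. The following lemma says that $\nabla w_\lambda$ stays close to the plane $\Pi$.

\begin{lemma}\label{wave}
For every sufficiently small $d_0>0$ there are a constant $C$ and vector fields $W_\lambda$ on $\overline D$, $\lambda\geq 1$, with the following properties.

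(i) $|\nabla w_\lambda-W_\lambda|\leq C\lambda^{-1/2}(1+|W_\lambda|)$ on $\overline D$.

(ii) $W_\lambda(x)=0$ unless $x'\in\Sigma$ and $d<d_0$, and in that case $W_\lambda(x)\in\Pi(x')$.

(iii) $W_\lambda=\lambda\chi\Re\big[ie^{i\lambda\phi}F'(e^{i\lambda\phi})\mathbf{n}\big]$ on $\partial D$.
\end{lemma}

\begin{proof}
Functions on $\partial D$ are extended so as to be independent of $d$.

\smallskip

\noindent\emph{Step 1. An approximate solution.} We use the standard WKB construction. Near $\Sigma$ put
$$\Phi=\phi+i|\nabla_T\phi|d+\phi_2d^2+\phi_3d^3,\qquad A_0=\chi+\chi_1d+\chi_2d^2,\qquad A_1=\chi_3d,$$
and $\mathcal{T}=2\nabla\Phi\cdot\nabla+\Delta\Phi$, where the dot product is complex bilinear. We choose the complex functions $\phi_j,\chi_j$ of $x'$ so that
\begin{equation}\label{wkb}
\nabla\Phi\cdot\nabla\Phi=O(d^3),\qquad\mathcal{T}A_0=O(d^2),\qquad i\mathcal{T}A_1+\Delta A_0=O(d).
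\end{equation}
To see that this is possible, note that $\nabla\Phi=\mathbf{n}$ at $d=0$ and $\mathbf{n}\cdot\mathbf{n}=0$. The other five Taylor coefficients in $d$ which must vanish determine $\phi_2,\phi_3,\chi_1,\chi_2,\chi_3$ in turn: each time the new unknown enters undifferentiated, multiplied by a nonzero constant times $|\nabla_T\phi|$. The functions $\chi_j$ are supported in $\Sigma$. The equation for $\chi_1$ reads
$$2i|\nabla_T\phi|\chi_1+2\nabla_T\phi\cdot\nabla_T\chi+\chi\Delta\Phi|_{d=0}=0.$$
Since $\chi$ is smooth and nonnegative, $|\nabla_T\chi|\leq C\sqrt\chi$, and therefore $|\chi_1|\leq C\sqrt\chi$.

Let $d_0$ be so small that $\Im\Phi\geq cd$ for $x'\in\Sigma$ and $d\leq d_0$, with some $c>0$. Let $0\leq\vartheta\leq1$ be a smooth function of $d$, equal to $1$ near $0$ and supported in $[0,d_0)$. Put $z=e^{i\lambda\Phi}$, so that $|z|\leq e^{-c\lambda d}$, and $A=A_0+\lambda^{-1}A_1$. We have
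$$\Delta(Az)=\big[-\lambda^2(\nabla\Phi\cdot\nabla\Phi)A+i\lambda\mathcal{T}A+\Delta A\big]z.$$
By \eqref{wkb} this is $O\big((\lambda^2d^3+\lambda d^2+d+\lambda^{-1})e^{-c\lambda d}\big)=O(\lambda^{-1})$. Derivatives of $\vartheta$ contribute exponentially small terms. So the function $\vartheta Az$, extended by zero, has Laplacian $O(\lambda^{-1})$ on $D$.

\smallskip

\noindent\emph{Step 2. A single frequency.} Let $e_\lambda$ be the harmonic extension of $\chi e^{i\lambda\phi}$. Smooth functions $\psi$ vanishing on $\partial D$ satisfy $\|\nabla\psi\|_\infty\leq C\|\Delta\psi\|_\infty$ (see \cite[Theorems 3.7 and 8.33]{GT}). Hence $\nabla e_\lambda=\nabla(\vartheta Az)+O(\lambda^{-1})$. Furthermore,
$$|\nabla A|+\lambda|A\nabla\Phi-\chi\mathbf{n}|\leq C\big(\sqrt\chi\,(1+\lambda d)+d+\lambda d^2+\lambda^{-1}\big).$$
Since $(1+\lambda d)|z|^{1/2}\leq C$ and $(d+\lambda d^2)|z|\leq C\lambda^{-1}$, we obtain
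\begin{equation}\label{single}
|\nabla e_\lambda-i\lambda\vartheta\chi z\,\mathbf{n}|\leq C\big(\sqrt{\vartheta\chi|z|}+\lambda^{-1}\big)\quad\mbox{on }\overline D.
\end{equation}

\smallskip

\noindent\emph{Step 3. A general profile.} If $F(z)=\sum_{k\geq1}c_kz^k$, then $w_\lambda=\Re\sum c_ke_{k\lambda}$. Define
$$W_\lambda=\lambda\vartheta\chi\Re\big[izF'(z)\mathbf{n}\big].$$
This field satisfies (ii) and (iii). The real and imaginary parts of $\mathbf{n}$ are orthogonal and of equal length, so
$$|W_\lambda|=\lambda\vartheta\chi|zF'(z)||\nabla_T\phi|\geq c\lambda\vartheta\chi|z|.$$
Replacing $\lambda$ by $k\lambda$ turns $z$ into $z^k$, and $|z^k|\leq|z|$. Thus \eqref{single} gives
$$|\nabla w_\lambda-W_\lambda|\leq C\big(\lambda^{-1/2}|W_\lambda|^{1/2}+\lambda^{-1}\big),$$
and (i) follows.
\end{proof}

We will also use the following equidistribution property. If $E\subset\Sigma$ is a Borel set, then the image of $\mu|_E$ under $\phi$ is absolutely continuous, because $\phi$ is a submersion near $\Sigma$. By the Riemann--Lebesgue lemma, the image of $\mu|_E$ under $e^{i\lambda\phi}$ converges weakly, as $\lambda\to\infty$, to $\mu(E)$ times the normalized length measure on the circle $\T$.

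\section{Proof of $\mathbb{H}_p\geq\mathcal{B}_p$}

For $|\kappa|<1$ we have
$$(1-\kappa^2)\big(|\nabla u|^2-|\nabla v|^2\big)=|\nabla(u-\kappa v)|^2-|\nabla(v-\kappa u)|^2.$$
So the inequality defining admissibility is equivalent to
\begin{equation}\label{lor}
|\nabla(v-\kappa u)|^2<|\nabla(u-\kappa v)|^2+(1-\kappa^2)|\nabla a|^2.
\end{equation}
We will move $(u,v)$ along lines of slope $\kappa$ on the relatively open subset of $\partial D$ given by
$$G_\kappa(\bu)=\begin{cases}
\big\{|\nabla(v-\kappa u)|<|\nabla_T(u-\kappa v)|\big\}&\mbox{if }n\geq3,\\[2pt]
\big\{|\nabla(v-\kappa u)|^2<(1-\kappa^2)|\nabla a|^2\big\}&\mbox{if }n=2.
\end{cases}$$

\begin{lemma}\label{insert}
Let $\bu$ be admissible, $|\kappa|<1$, $\e>0$, and let $O\subset G_\kappa(\bu)$ be relatively open. There are $\chi,\phi$ as in Section 3, with $\Sigma\subset O$ and $\mu(O\setminus\{\chi=1\})<\e$, which have the following property. For every profile, all sufficiently large $\lambda$ and all $t\in[0,1]$, the triple
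$$\tilde\bu=(u+tw_\lambda,\,v+\kappa tw_\lambda,\,a)$$
is admissible, and $G_\kappa(\tilde\bu)\supset G_\kappa(\bu)\setminus\{0<\chi<1\}$.
\end{lemma}

\begin{proof}
Put $X=\nabla(u-\kappa v)$ and $Y=\nabla(v-\kappa u)$. The passage to $\tilde\bu$ leaves $Y$ unchanged and replaces $X$ by $\tilde X=X+(1-\kappa^2)t\nabla w_\lambda$.

\smallskip

\noindent\emph{Step 1. The case $n\geq3$.} At each $x_0\in O$ there is a unit tangent vector $\tau$ orthogonal to $X(x_0)$; this is where the dimension matters. For the phase $\phi(x)=\tau\cdot x$, the distance from $X(x_0)$ to $\Pi(x_0)$ is $|\nabla_T(u-\kappa v)(x_0)|$. Hence
\begin{equation}\label{dist}
\nabla_T\phi\neq0\qquad\mbox{and}\qquad\operatorname{dist}(X,\Pi)>|Y|
\end{equation}
in a neighborhood of $x_0$ in $O$. Take finitely many disjoint compact sets, each inside one such neighborhood, which fill $O$ up to measure less than $\e$. Enlarge them slightly to disjoint open sets and use the corresponding phase on each. This gives $\phi$ and $\chi$ such that $\chi=1$ on the compact sets and \eqref{dist} holds on $\Sigma$.

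Put $W=(1-\kappa^2)tW_\lambda$. If $d_0$ is small, there is $\delta>0$, independent of $\lambda$ and $t$, with $|X+W|\geq|Y|+\delta$ on $\overline D$. Where $W=0$ this follows from \eqref{lor} and compactness, and elsewhere from \eqref{dist} and Lemma \ref{wave} (ii). By Lemma \ref{wave} (i) and the boundedness of $X$,
$$|\tilde X-(X+W)|\leq C\lambda^{-1/2}(1+|W|)\leq C'\lambda^{-1/2}(1+|X+W|).$$
So $|\tilde X|>|Y|$ on $\overline D$ for large $\lambda$, which means that $\tilde\bu$ is admissible.

Where $\chi$ equals $0$ or $1$, we have $\nabla_T\chi=0$. On $\{\chi=0\}$, therefore, $\tilde X$ and $X$ have the same tangential part. On $\{\chi=1\}$ the tangential part of $\tilde X$ belongs to $X+\Pi$, so it is longer than $Y$ by \eqref{dist}. This proves the inclusion.

\smallskip

\noindent\emph{Step 2. The case $n=2$.} Let $\chi$ be supported in finitely many disjoint arcs in $O$, and let $\phi$ be an arc length parameter on each of them. If $d_0$ is small, then $|Y|^2<(1-\kappa^2)|\nabla a|^2$ wherever $W_\lambda\neq0$, so \eqref{lor} holds there for $\tilde\bu$. At the remaining points $|\nabla w_\lambda|\leq C\lambda^{-1/2}$, and \eqref{lor} persists for large $\lambda$. Finally, $G_\kappa(\tilde\bu)=G_\kappa(\bu)$.
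\end{proof}

Next we show that the slope can be changed while the functions themselves hardly move.

\begin{lemma}\label{switch}
Let $\bu$ be admissible, $\kappa,\kappa'\in(-1,1)$ and $\e>0$. There is an admissible $\tilde\bu$ with $\sup_D|\tilde\bu-\bu|<\e$ and $\mu(G_{\kappa'}(\tilde\bu))>\mu(G_\kappa(\bu))-\e$.
\end{lemma}

\begin{proof}
We use Lemma \ref{insert} with $F(z)=z$ and $t=M/\lambda$, taking first $M$ and then $\lambda$ large. For fixed $M$ we have $tw_\lambda\to0$ uniformly, and Lemma \ref{wave} gives
\begin{equation}\label{weak}
t\nabla w_\lambda=-M\chi\big(\sin(\lambda\phi)\nabla_T\phi+\cos(\lambda\phi)|\nabla_T\phi|\nu\big)+O(\lambda^{-1/2})\quad\mbox{on }\partial D.
\end{equation}

\smallskip

\noindent\emph{Step 1. The case $n\geq3$: gaining a fixed proportion.} Put
$$\alpha_0=\mu(G_{\kappa'}(\bu)),\qquad \beta_0=\mu\big(G_\kappa(\bu)\cup G_{\kappa'}(\bu)\big).$$
Since $|\kappa-\kappa'|<1-\kappa\kappa'$, we can fix $r\in(0,1)$ with $|\kappa-\kappa'|<r(1-\kappa\kappa')$. Let $\gamma=1-\frac2\pi\arcsin r>0$.

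Given $\delta>0$, take a compact $E\subset G_{\kappa'}(\bu)$ with $\mu(E)>\alpha_0-\delta$, and put $O=G_\kappa(\bu)\setminus E$. Then $\mu(O)\geq\beta_0-\alpha_0$ and $\mu(E)+\mu(O)\geq\beta_0-\delta$. Apply Lemma \ref{insert} to $O$, with $\delta$ in place of $\e$, and call the new triple $\bu_1=(u_1,v_1,0)$. Then $\{\chi=1\}\subset G_\kappa(\bu_1)$. Since $\chi=0$ on $E$, formula \eqref{weak} gives $E\subset G_{\kappa'}(\bu_1)$ for large $\lambda$. On $\{\chi=1\}$ the same formula yields, for large $\lambda$,
\begin{align*}
|\nabla_T(u_1-\kappa'v_1)|&\geq(1-\kappa\kappa')M|\nabla_T\phi||\sin(\lambda\phi)|-C,\\
|\nabla(v_1-\kappa'u_1)|&\leq|\kappa-\kappa'|M|\nabla_T\phi|+C,
\end{align*}
with $C$ independent of $M$. So if $M$ is large, $G_{\kappa'}(\bu_1)$ contains $\{\chi=1,\ |\sin(\lambda\phi)|>r\}$. By equidistribution, the measure of this set tends to $\gamma\mu(\chi=1)$. Thus, for large $\lambda$, the numbers $\alpha_1,\beta_1$ associated with $\bu_1$ satisfy
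$$\beta_1\geq\beta_0-2\delta,\qquad\alpha_1\geq\alpha_0+\gamma(\beta_0-\alpha_0)-3\delta.$$

\smallskip

\noindent\emph{Step 2. The case $n\geq3$: iteration.} The number $\gamma$ depends only on $\kappa$ and $\kappa'$. Repeating Step 1, we get $\beta_j\geq\beta_0-2j\delta$ and
$$\beta_0-\alpha_{j+1}\leq(1-\gamma)(\beta_0-\alpha_j)+(2j+3)\delta.$$
Hence $\alpha_k\geq\beta_0-(1-\gamma)^k-k(k+2)\delta$. It suffices to take $k$ large, then $\delta$ small, and each of the $k$ corrections smaller than $\e/k$ in the supremum norm.

\smallskip

\noindent\emph{Step 3. The case $n=2$.} Apply Lemma \ref{insert} with $O=G_\kappa(\bu)$ and $\e/2$, obtaining $(u_1,v_1,a)$. By \eqref{weak} and $|\kappa|<1$, for large $M$ and $\lambda$ the set $\{\chi=1\}$ is contained in
$$O'=\{x\in\partial D:|\nabla v_1|<|\nabla u_1|\}.$$
Choose new functions $\chi',\phi'$ as in Section 3, with $\operatorname{supp}\chi'\subset O'$ and $\mu(O'\setminus\{\chi'=1\})<\e/2$. Add the corresponding function $(M'/\lambda')w_{\lambda'}$ to $a$. Near $\operatorname{supp}\chi'$ the admissibility inequality holds whatever $a$ is, and elsewhere $\nabla a$ changes by $O(\lambda'^{-1/2})$. So the new triple $\tilde\bu$ is admissible for large $\lambda'$. If $M'$ was taken large enough, \eqref{weak} shows that $\{\chi'=1\}\subset G_{\kappa'}(\tilde\bu)$.
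\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Call a finitely supported probability measure $m$ on $\R^2$ \emph{attainable} if there is a uniformly bounded sequence of admissible triples $\bu_j$ such that $a_j\to0$ uniformly, the law of $(u_j,v_j)$ converges weakly to $m$, and $\mu(G_\kappa(\bu_j))\to1$ for some $\kappa\in(-1,1)$. By Lemma \ref{switch}, the value of $\kappa$ can then be prescribed at will.

\smallskip

\noindent\emph{Step 1. Point masses.} Let $P=(P_1,P_2)\in\R^2$. If $n\geq3$, choose a unit vector $e$ with $\mu(\nu=\pm e)=0$ and put $\bu_j=(P_1+e\cdot x/j,P_2,0)$. If $n=2$, put $\bu_j=(P_1,P_2,x_1/j)$. In both cases $\mu(G_0(\bu_j))=1$, so $\delta_P$ is attainable.

\smallskip

\noindent\emph{Step 2. Splitting an atom.} Let $m$ be attainable, $0<\rho\leq m(\{P\})$ and $|\kappa|<1$. Let $\Xi$ be a centered random variable with two values $b_-<0<b_+$. We claim that
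$$m'=m-\rho\,\delta_P+\rho\cdot\operatorname{law}\big(P+\Xi\,(1,\kappa)\big)$$
is attainable.

Map $\D$ conformally onto the strip $\{b_-<\Re z<b_+\}$, fixing the origin. On $\T$, the real part of this map has the law of $\Xi$. Dilating the map and truncating its Taylor series, we get profiles $F_j$ such that the functions $\Re F_j$ on $\T$ are uniformly bounded and converge in law to $\Xi$.

Let $\bu_j$ be a sequence for $m$ with $\mu(G_\kappa(\bu_j))\to1$. Since $\mu$ has no atoms, there are relatively open sets $O_j\subset G_\kappa(\bu_j)$ with $\mu(O_j)\to\rho$ and $\sup_{O_j}|(u_j,v_j)-P|\to0$. Apply Lemma \ref{insert} to $\bu_j$ and $O_j$, with $\e=1/j$, $t=1$ and the profile $F_j$. The boundary values of $(u_j,v_j)$ do not change off $O_j$. On all of $O_j$ except a set of measure less than $1/j$, they change by $(1,\kappa)\Re F_j(e^{i\lambda\phi})$. By equidistribution, the new laws converge to $m'$ if $\lambda=\lambda_j$ is chosen large enough for each $j$. The new triples are uniformly bounded by the maximum principle, and the measure of $G_\kappa$ has dropped by at most $1/j$. This proves the claim.

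\smallskip

\noindent\emph{Step 3. The martingale.} A finitely supported centered law on $\R$ is a finite mixture of centered laws with at most two values. On each atom of the $\sigma$-algebra at time $k-1$, both $(f_{k-1},g_{k-1})$ and $\kappa_k$ are constant. Hence the law of $(f_N,g_N)$ arises from $\delta_{(f_0,g_0)}$ by finitely many splittings, and so it is attainable. By the mean value property the corresponding triples satisfy $\bu_j(\xi)\to(f_0,g_0,0)$. Adding constants which tend to zero, we get equality at $\xi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{bell} and \ref{main1}]
Let $Z>|\zeta|^p$, $H>|\eta|^q$ and $\e>0$. Take nearly optimal martingales in \eqref{defB}, with $g_0=0$, and stop them at a large time $N$. Then replace them by $\zeta+t(f-\zeta)$, $t^2g$ and $\eta+t(h-\eta)$, with $t<1$ close to $1$. In this way we arrange that
$$\E|f_N|^p<Z,\qquad\E|h_N|^q<H,\qquad\E g_Nh_N>\mathcal{B}_p(\zeta,\eta,Z,H)-\e.$$
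Since the martingales are real and dyadic, $dg_k=\kappa_kdf_k$ for a predictable sequence with $|\kappa_k|\leq t$. Let $(u_j,v_j,a_j)$ be given by Theorem \ref{approx}.

Choose a continuous $\psi$ with $\psi(g_N)=\E(h_N|g_N)$. Let $h^j$ be the harmonic function with boundary values $\psi(v_j)+c_j$, where the constants $c_j\to0$ are such that $h^j(\xi)=\eta$. For large $j$ we have $\|u_j\|_p^p<Z$ and, by Jensen's inequality, $\|h^j\|_q^q<H$. Moreover, $v_j(\xi)=0$ and $\int v_jh^j\,d\mu\to\E g_Nh_N$. For $n\geq3$ this gives $\mathbb{H}_p\geq\mathcal{B}_p$.

Now let $n\geq2$ and $(\zeta,\eta,Z,H)=(0,0,1,1)$. The function $v_j$ is differentially subordinate to $u_j+ia_j$, which is real when $n\geq3$. For large $j$ we have $\|u_j+ia_j\|_p<1$, while \eqref{value} and H\"older's inequality give $\|v_j\|_p>p^*-1-\e$. Together with \eqref{burk}, this proves Theorem \ref{main1}.
\end{proof}

\section{Proof of $K_p<p^*-1$}

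From now on $n=2$ and $p\neq2$. Let $u,v$ be real harmonic functions satisfying \eqref{sub} on an arbitrary planar domain $D$. If $v$ is constant, then $\|v\|_p\leq\|u\|_p$, so we assume that it is not. The quotient $\omega=v_z/u_z$ is meromorphic and bounded, hence holomorphic. Multiplying $v$ by a number slightly less than $1$, we may assume that $|\omega|<1$. Write $\alpha=\Re\omega$. Since $\nabla u\cdot\nabla v=\alpha|\nabla u|^2$ and $|\nabla v|=|\omega||\nabla u|$, every smooth function $B$ of $(x,y)\in\R^2$ satisfies
$$\Delta B(u,v)=(\cL_\omega B)(u,v)\,|\nabla u|^2,\qquad\mbox{where}\quad\cL_\omega=\partial_x^2+2\alpha\,\partial_x\partial_y+|\omega|^2\partial_y^2.$$
We will perturb Burkholder's function by a positive term which depends on $\omega$. In this section $S=|x|+|y|$ and $r=(x^2+y^2)^{1/2}$, and the constants $c,C>0$ depend only on $p$.

\smallskip

\noindent\emph{Step 1. Burkholder's function.} Let $c_p=p(1-1/p^*)^{p-1}$. Burkholder \cite{Bu3} showed that
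\begin{equation}\label{maj}
U(x,y):=c_p\big(|y|-(p^*-1)|x|\big)S^{p-1}\geq|y|^p-(p^*-1)^p|x|^p.
\end{equation}
For $xy\neq0$ and $\sigma=\operatorname{sgn}(xy)$, differentiation gives
$$-\frac{\cL_\omega U}{pc_p}=\begin{cases}
(p-1)\big[S^{p-2}(1-|\omega|^2)+(p-2)|x|S^{p-3}|1+\sigma\omega|^2\big]&\mbox{if }p>2,\\[2pt]
S^{p-2}(1-|\omega|^2)+(2-p)|y|S^{p-3}|1+\sigma\omega|^2&\mbox{if }p<2.
\end{cases}$$
Consequently,
\begin{equation}\label{deficit}
\cL_\omega U\leq-c\Lambda,\qquad\Lambda:=S^{p-2}(1-|\omega|^2)+S^{p-4}|xy||1+\sigma\omega|^2.
\end{equation}
The function $\Lambda$ is continuous on $(\R^2\setminus\{0\})\times\overline\D$. It vanishes exactly when $|\omega|=1$ and either $xy=0$ or $\omega=-\sigma$.

\smallskip

\noindent\emph{Step 2. An auxiliary function.} We claim that there is a function $P$ on $\R^2$, smooth and positive away from the origin, homogeneous of degree $p$, with $P(-x,-y)=P(x,y)$, such that away from the origin
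\begin{equation}\label{Pcond}
\cL_{-1}P<0\ \mbox{ if }xy\geq0,\qquad\cL_\omega P<0\ \mbox{ if }xy=0\mbox{ and }|\omega|=1.
\end{equation}
For $x+y>0$ put $\tau=(x-y)/(x+y)$ and consider $P=(x+y)^pb(\tau)$, where $b(\tau)=3-\tau^2-\tau^{2k}/k$ and $k$ is a positive integer. In the closed first quadrant, $b\geq1$ and $\cL_{-1}P=4S^{p-2}b''(\tau)<0$. At $\tau=\pm1$ the values of $b$ and $b'$ are bounded uniformly in $k$, while $b''=-4k$. So on the two positive half-axes, for $|\omega|=1$,
$$\cL_\omega P=S^pb''(\tau)|\tau_x+\omega\tau_y|^2+O(S^{p-2})=(-16k+O(1))S^{p-2}.$$
Fix $k$ which makes this negative. Keep the formula in an angle slightly larger than the first quadrant, and extend $P$ in any way to an even, positive, smooth and homogeneous function. Then \eqref{Pcond} holds.

\smallskip

\noindent\emph{Step 3. The perturbation.} Put $\varrho=1-|\omega|^2$ and
$$\Psi_0=\frac{1-\alpha}{2}P(x,y)+\frac{1+\alpha}{2}P(-x,y),\qquad\Psi=\Psi_0+\varrho^{1/2}r^p.$$
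Then $cr^p\leq\Psi\leq Cr^p$. The reflection $x\mapsto-x$ exchanges $\cL_\omega$ and $\cL_{-\omega}$, so \eqref{Pcond} shows that $\cL_\omega\Psi_0<0$ wherever $\Lambda=0$.

Since $\omega$ is holomorphic,
$$|\nabla\varrho^{1/2}|\leq\varrho^{-1/2}|\omega'|,\qquad\Delta\varrho^{1/2}=-(1+\varrho)\varrho^{-3/2}|\omega'|^2.$$
The function $\Psi_0$ is affine in $\alpha$. Hence, at points where $(u,v)\neq(0,0)$,
\begin{align*}
\Delta\Psi(u,v,\omega)&\leq\big(\cL_\omega\Psi_0+C\varrho^{1/2}r^{p-2}\big)|\nabla u|^2+C\varrho^{-1/2}r^{p-1}|\omega'||\nabla u|-\varrho^{-3/2}r^p|\omega'|^2\\
&\leq\big(\cL_\omega\Psi_0+C'\varrho^{1/2}r^{p-2}\big)|\nabla u|^2,
\end{align*}
where we have maximized over $|\omega'|$. Denote the last bracket by $J(x,y,\omega)$. It is continuous on the compact set $\{r=1\}\times\overline\D$ and negative where $\Lambda=0$. By compactness and homogeneity, $J\leq C\Lambda$. In view of \eqref{deficit}, there is $\e_0=\e_0(p)>0$ such that for $0<\e\leq\e_0$ the function
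$$\Theta=U(u,v)+\e\Psi(u,v,\omega)$$
satisfies $\Delta\Theta\leq0$ off the null set $\{uv=0\}$.

\smallskip

\noindent\emph{Step 4. The axes.} The one-sided derivatives of $U$ across the axes are
\begin{align*}
U_x(0+,y)&=c_p(p-p^*)|y|^{p-1}\leq0,\\
U_y(x,0+)&=c_p\big(1-(p-1)(p^*-1)\big)|x|^{p-1}\leq0.
\end{align*}
Near a point $(0,y_0)$ with $y_0\neq0$, the function $U$ is therefore the sum of a $C^{1,1}$ function and $|x|\psi(y)$, with $\psi$ smooth and nonpositive. The same is true, with the roles of $x$ and $y$ exchanged, near $(x_0,0)$. Since $\Delta|u|$ and $\Delta|v|$ are nonnegative measures, $\Delta\Theta$ is a measure with nonpositive singular part off the set $\{u=v=0\}$. Thus $\Theta$ is superharmonic off this set.

If $(0,0)$ is a regular value of $(u,v)$, the set is discrete, and hence removable because $\Theta$ is continuous. In general, Sard's theorem lets us reach this situation by adding arbitrarily small constants to $u$ and $v$, which does not affect $\omega$. Passing to a locally uniform limit, we see that $\Theta$ is superharmonic on $D$.

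\smallskip

\noindent\emph{Step 5. The estimate.} If $|y|\leq|x|$, then $U\leq-c_p(p^*-2)|x|^p$ and $\Psi\leq C|x|^p$. As $p^*>2$, we can fix $\e=\e(p)$ so small that \eqref{sub} implies $\Theta(\xi)\leq0$. By \eqref{maj} and $\Psi\geq c|x|^p$, for every $D_0$,
$$\int_{\partial D_0}\Big[|v|^p-\big((p^*-1)^p-c\e\big)|u|^p\Big]d\mu_{D_0}\leq\int_{\partial D_0}\Theta\,d\mu_{D_0}\leq\Theta(\xi)\leq0.$$
Hence $K_p(D,\xi)^p\leq\max\{1,(p^*-1)^p-c\e\}$ for all planar domains. This proves the upper bounds in Theorem \ref{main2}.

\section{Proof of $K_p>\cot(\pi/2p^*)$}

Put $K=\cot(\pi/2p^*)$ and $V(x,y)=|y|^p-K^p|x|^p$. Throughout this section we suppose that $K_p\leq K$, and we derive a contradiction. Integrals over $\T$ are taken with respect to normalized length.

A \emph{disc} will be a triple $(F,G,\Omega)$ of complex polynomials with $F(0)=G(0)=0$, $G'=\Omega F'$ and $|\Omega|<1$ on $\overline\D$. For $(x,y,\omega)\in\R^2\times\D$ define the Bellman function
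$$\U(x,y,\omega)=\sup\int_\T V(x+\Re F,\,y+\Re G),$$
where the competitors are the discs with $\Omega(0)=\omega$. Then $\U\geq V$, and $\U$ is homogeneous of degree $p$ in $(x,y)$. It is lower semicontinuous, since a small constant may be added to $\Omega$. Our supposition gives $\U(0,0,\omega)\leq0$. We need three further properties of $\U$.

\begin{lemma}\label{glue}
For every disc $(F,G,\Omega)$ and all $x,y\in\R$,
$$\U(x,y,\Omega(0))\geq\int_\T\U(x+\Re F,\,y+\Re G,\,\Omega).$$
\end{lemma}

\begin{proof}
Write the integrand as $\U(X(z))$. By lower semicontinuity, it is enough to bound $\int_\T\psi$ for continuous $\psi$ with $\psi<\U(X)$ on $\T$. By continuity and compactness, $\T$ can be divided into finitely many arcs $I_k$ with the following property. There are polynomials $F_k,\Omega_k$ vanishing at $0$ such that, for each $z\in I_k$, the pair $F_k(\cdot)$, $\Omega(z)+\Omega_k(\cdot)$ defines a competitor for $\U(X(z))$ whose integral exceeds $\psi(z)$.

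Given functions $\chi_k$ of $z$, put
$$A(z,w)=\sum_k\chi_k(z)F_k(w),\qquad\tilde\Omega(z,w)=\Omega(z)+\sum_k\chi_k(z)\Omega_k(w),$$
and let $B(z,w)$ be determined by $B_w=\tilde\Omega A_w$ and $B(z,0)=0$. Fix $\e>0$. First let $\chi_k:\T\to[0,1]$ be continuous, supported in $I_k$, and equal to $1$ on all but a very small part of $I_k$. Then $|\tilde\Omega|<1$ on $\T^2$, by the convexity of $\D$, and
\begin{equation}\label{torus}
\int_{\T^2}V\big(x+\Re[F(z)+A(z,w)],\,y+\Re[G(z)+B(z,w)]\big)>\int_\T\psi-\e.
\end{equation}
Both properties survive a small uniform change of the $\chi_k$, so we may take these functions to be Laurent polynomials.

For large $N$, the functions $F^N(z)=F(z)+A(z,z^N)$ and $\Omega^N(z)=\tilde\Omega(z,z^N)$ are polynomials with $F^N(0)=0$ and $\Omega^N(0)=\Omega(0)$. By the maximum principle they define a disc $(F^N,G^N,\Omega^N)$. The polynomial $G(z)+B(z,z^N)-G^N(z)$ vanishes at $0$, and its derivative is the value at $w=z^N$ of
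$$(\Omega-\tilde\Omega)F'+B_z-\tilde\Omega A_z.$$
This is a fixed polynomial in $z$, $1/z$, $w$, divisible by $w$. So the derivative is $O(|z|^{N-N_0})$ on $\overline\D$ for some fixed $N_0$. Integrating along radii, we get $G^N(z)=G(z)+B(z,z^N)+O(1/N)$. Since $(z,z^N)$ becomes equidistributed in $\T^2$, the integral $\int_\T V(x+\Re F^N,y+\Re G^N)$ tends to the left-hand side of \eqref{torus}. The lemma follows.
\end{proof}

We now freeze $\omega$ near the value $-i$, which corresponds to conjugate functions. The resulting two-variable problems are of the type studied by Pichorides \cite{Pi} and by Hollenbeck, Kalton and Verbitsky \cite{HKV}. Write
$$\omega=\alpha+i(s-1),\qquad|\omega|<1,\quad0<s<1.$$
Let $\theta_0=0$ if $p<2$ and $\theta_0=\pi/2$ if $p>2$. Put $\theta_\pm=\theta_0\pm\pi/(2p)$ and $e(\theta)=\cos p(\theta-\theta_0)$. We introduce the angle and the harmonic function
$$\Gamma=\{(r\cos\theta,r\sin\theta):r>0,\ \theta_-<\theta<\theta_+\},\qquad\ell(r\cos\theta,r\sin\theta)=r^pe(\theta).$$

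\begin{lemma}\label{frozen}
The function $\U$ is locally integrable on $\R^2\times\{\omega\in\D:\Im\omega<0\}$, and $-\cL_\omega\U(\cdot,\cdot,\omega)$ is a nonnegative measure for each such $\omega$. There are numbers $m(\omega)$, converging to a limit $m_0\neq0$ as $\omega\to-i$, such that for every compact $E\subset\Gamma$ and all $\omega\in\D$ near $-i$:

(i) $\U(x,y,\omega)=m(\omega)\ell(x,y)+O(s+|\alpha|)$ uniformly on $E$;

(ii) the measure $-\cL_\omega\U(\cdot,\cdot,\omega)$ gives $E$ mass $O(s+\alpha^2)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to the circle.} For fixed $\omega$, introduce the linear coordinate $z=re^{i\theta}$ on $\R^2$ by
\begin{equation}\label{coord}
x=\Re z,\qquad y=\Re(\omega z).
\end{equation}
Then $2\partial_z=\partial_x+\omega\partial_y$, and $\cL_\omega$ is the Laplacian in $z$. On compact sets, $z=x+iy+O(s+|\alpha|)$.

Lemma \ref{glue}, applied with linear $F$ and constant $\Omega$, shows that $\U(\cdot,\cdot,\omega)$ is superharmonic in $z$; it is not identically infinite, as it is nonpositive at the origin. Write it as $r^ph(\theta)$. Then $\int_0^{2\pi} h\leq0$ and
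$$h(\theta)\geq V_\omega(\theta):=|\alpha\cos\theta+(1-s)\sin\theta|^p-K^p|\cos\theta|^p\geq-K^p.$$
So $h$ is bounded in $L^1$ uniformly in $\omega$, which gives local integrability. Moreover, $\beta=-(h''+p^2h)$ is a nonnegative measure. It follows that $h$ is continuous, since superharmonic functions which agree almost everywhere coincide. Integration by parts gives, for every $t$,
\begin{equation}\label{half}
0\leq\int_t^{t+\pi/p}\sin p(\theta-t)\,d\beta(\theta)=-p\big[h(t)+h(t+\pi/p)\big].
\end{equation}

\smallskip

\noindent\emph{Step 2. The mass of $\beta$.} The function $V_{-i}$ is symmetric about $\theta_0$ and, by the choice of $K$, has simple zeros at $\theta_\pm$. The sum $V_\omega(\theta_+)+V_\omega(\theta_-)$ is smooth in $(\alpha,s)$ near $(0,0)$, vanishes at that point, and is even in $\alpha$. So it is $O(s+\alpha^2)$. From \eqref{half} with $t=\theta_-$ and from $h\geq V_\omega$ we get
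\begin{equation}\label{mass}
\int_{\theta_-}^{\theta_+}e\,d\beta=O(s+\alpha^2).
\end{equation}
Since $-\cL_\omega\U=r^{p-2}\beta$, this proves (ii). Furthermore, $V_\omega(\theta_\pm)\leq h(\theta_\pm)\leq-V_\omega(\theta_\mp)$, and hence $h(\theta_\pm)=O(s+|\alpha|)$.

\smallskip

\noindent\emph{Step 3. The shape of $h$.} Put $m(\omega)=h(\theta_0)$. The function $k=h-m(\omega)e$ solves $-(k''+p^2k)=\beta$, vanishes at $\theta_0$ and is $O(s+|\alpha|)$ at $\theta_\pm$. The Dirichlet Green function of this equation on $[\theta_0,\theta_+]$ is
$$p^{-1}\sin p\big(\min\{\theta,\theta'\}-\theta_0\big)\,e\big(\max\{\theta,\theta'\}\big),$$
which lies between $0$ and $e(\theta')/p$. The interval $[\theta_-,\theta_0]$ is symmetric. So \eqref{mass} implies
\begin{equation}\label{shape}
h=m(\omega)e+O(s+|\alpha|)\qquad\mbox{on }[\theta_-,\theta_+].
\end{equation}
For small $t>0$, \eqref{half} gives $V_\omega(\theta_-+t)\leq h(\theta_-+t)\leq-V_\omega(\theta_++t)$. Combining this with \eqref{shape}, we obtain
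$$\frac{V_{-i}(\theta_-+t)}{\sin pt}\leq\liminf_{\omega\to-i}m(\omega)\leq\limsup_{\omega\to-i}m(\omega)\leq-\frac{V_{-i}(\theta_++t)}{\sin pt}.$$
As $t\to0$, both outer terms tend to $m_0:=V_{-i}'(\theta_-)/p\neq0$. In particular $m(\omega)$ is bounded near $-i$, and (i) follows from \eqref{shape}.
\end{proof}

The last lemma links different values of $\omega$. We regard $\U$ as a distribution in $(x,y,\alpha,s)$ and put
$$\mathsf{P}=-\cL_\omega\U,\qquad\mathsf{Q}=-\U_{\alpha\alpha}-\U_{ss},\qquad\mathsf{R}=(\partial_x+\omega\partial_y)(\U_\alpha+i\U_s).$$

\begin{lemma}\label{hess}
$\mathsf{P}$ and $\mathsf{Q}$ are nonnegative measures and $\mathsf{R}$ is a complex Radon measure. For every bounded Borel function $\varphi\geq0$ with compact support,
\begin{equation}\label{CS}
\left(\int\varphi\,d|\mathsf{R}|\right)^2\leq\int\varphi\,d\mathsf{P}\int\varphi\,d\mathsf{Q}.
\end{equation}
\end{lemma}

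\begin{proof}
Fix $a,b\in\mathbb{C}$. For small $w\in\mathbb{C}$ consider the invertible affine map
$$T_w(x,y,\omega)=\big(x+\Re(aw),\ y+\Re(a\omega w+abw^2/2),\ \omega+bw\big).$$
On any relatively compact open set, $\U\circ T_w$ depends smoothly on $w$ as a distribution. By Lemma \ref{glue}, its averages over small circles $|w|=\e$ do not exceed $\U$. So its Laplacian in $w$ at $0$ is nonpositive. By the chain rule, this says that
$$|a|^2\mathsf{P}+|b|^2\mathsf{Q}-2\Re(a\bar b\,\mathsf{R})\geq0.$$
Thus all three distributions are measures, and $\mathsf P,\mathsf Q\geq0$. Let $(a,b)$ run over a countable dense set. We see that the densities with respect to a common dominating measure satisfy $|\mathsf{R}|^2\leq\mathsf{P}\mathsf{Q}$ almost everywhere. Now \eqref{CS} follows from the Schwarz inequality.
\end{proof}

We can now reach the contradiction. Lemma \ref{frozen} says that $\mathsf{P}$ is small near $\omega=-i$. We will show that $\mathsf{R}$ is not, so that \eqref{CS} demands more concavity in $s$ than a finite function can have.

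\smallskip

\noindent\emph{Step 1. Averaging.} Since $p\neq2$, the derivative $\ell_{xy}$ does not vanish identically. Fix a real $\eta_0\in C_c^\infty(\Gamma)$ with $\int\eta_0\ell_{xy}\neq0$. Fix a nonnegative $\eta\in C_c^\infty(\Gamma)$ which is symmetric about the bisector of $\Gamma$ and equals $1$ on the support of $\eta_0$. Let $\chi\in C_c^\infty(-1,1)$ be nonnegative with integral $1$, and put $\chi_\e(\alpha)=\e^{-1}\chi(\alpha/\e)$.

Given $L>1$ and a small $\e<1/L$, we work in the region
$$|\alpha|<\e,\qquad s\in I=(\e^2,L\e^2).$$
Here $\alpha^2<s<\e$, and in particular $|\omega|<1$. Below, the positive constants $c$, $C$ and the constants in $O(\cdot)$ depend on neither $L$ nor $\e$. The symbol $o(\cdot)$ refers to $\e\to0$ with $L$ fixed, uniformly in $s\in I$.

For a distribution $\mathsf{S}$ in $(x,y,\alpha,s)$, let $\langle\mathsf{S}\rangle$ be the distribution on $I$ obtained by integrating $\mathsf S$ against $\eta(x,y)\chi_\e(\alpha)$. Put $M=\langle\U\rangle$ and $\rho=\langle|\mathsf{R}|\rangle$. By Lemma \ref{frozen} (ii),
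\begin{equation}\label{Pest}
\langle\mathsf{P}\rangle\leq Cs\,ds.
\end{equation}
Since $\int\chi_\e''=0$, Lemma \ref{frozen} (i) gives $\langle\U_{\alpha\alpha}\rangle=\int(\U-m_0\ell)\eta\chi_\e''=o(\e^{-2})$. As $s<L\e^2$, this yields
\begin{equation}\label{Qest}
\langle\mathsf{Q}\rangle=-M''+o(1)\,s^{-1}ds.
\end{equation}
In particular, $M'$ is a function of locally bounded variation on $I$.

\smallskip

\noindent\emph{Step 2. The first lower bound for $\rho$.} We have $(\partial_x+\bar\omega\partial_y)(\partial_x+\omega\partial_y)=\cL_\omega$. Differentiating the definition of $\mathsf{P}$ with respect to $\alpha$, we therefore get
$$\Re\big[(\partial_x+\bar\omega\partial_y)\mathsf{R}\big]=\cL_\omega\U_\alpha=-\partial_\alpha\mathsf{P}-2\U_{xy}-2\alpha\U_{yy}.$$
Integrate this identity against $\eta_0\chi_\e$, moving the derivatives onto the test function. The left-hand side becomes a measure on $I$ whose absolute value is at most $C\rho$. By Lemma \ref{frozen} (ii), the term with $\mathsf{P}$ becomes a function of size $O(s/\e)=o(1)$. By Lemma \ref{frozen} (i), the other two terms give $-2m_0\int\eta_0\ell_{xy}+o(1)$. Hence, for small $\e$,
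\begin{equation}\label{first}
\rho\geq c\,ds.
\end{equation}

\smallskip

\noindent\emph{Step 3. The second lower bound for $\rho$.} In the coordinate \eqref{coord} we have
$$z(\partial_x+\omega\partial_y)=2z\partial_z=r\partial_r-i\partial_\theta.$$
Here $r\partial_r=x\partial_x+y\partial_y$, which acts on $\U_\alpha$ and $\U_s$ as multiplication by $p$. The operator $\partial_\theta$ is a linear divergence-free vector field in $(x,y)$, which we denote by $X_\omega$. It depends smoothly on $\omega$, and $X_{-i}=x\partial_y-y\partial_x$. Taking imaginary parts, we obtain
$$p\,\U_s=\Im(z\mathsf{R})+X_\omega\U_\alpha.$$
Integration by parts gives
$$\langle X_\omega\U_\alpha\rangle=\int\chi_\e'(\alpha)\left(\int\U\,X_\omega\eta\,dx\,dy\right)d\alpha+O(1).$$
Both $\ell$ and $\eta$ are symmetric about the bisector of $\Gamma$, so $\int\ell\,X_{-i}\eta=0$. By Lemma \ref{frozen} (i), the inner integral is thus $O(s+|\alpha|)=O(\e)$. Since $\int|\chi_\e'|=O(1/\e)$, we get $\langle X_\omega\U_\alpha\rangle=O(1)$. It follows that $|M'|\,ds\leq C(\rho+ds)$, and together with \eqref{first} this gives
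\begin{equation}\label{second}
\rho\geq c\,(1+|M'|)\,ds.
\end{equation}

\smallskip

\noindent\emph{Step 4. The contradiction.} Apply \eqref{CS} to $\eta\chi_\e$ multiplied by the indicator of a short interval in $I$, and let the interval shrink to a point. By \eqref{Pest}, \eqref{second} and Lebesgue's differentiation theorem, the absolutely continuous part of $\langle\mathsf{Q}\rangle$ has density at least $c(1+M'(s)^2)/s$. The singular part is nonnegative. So \eqref{Qest} gives, for small $\e$ and with a smaller $c$,
$$-M''\geq c\,\frac{1+M'(s)^2}{s}\,ds\qquad\mbox{on }I.$$
Thus $\arctan M'$ is nonincreasing on $I$, and its derivative is at most $-c/s$ almost everywhere. Its total decrease cannot exceed $\pi$, so
$$\pi\geq c\int_{\e^2}^{L\e^2}\frac{ds}{s}=c\log L.$$
Since $c$ does not depend on $L$, this fails for large $L$. Hence $K_p>\cot(\pi/2p^*)$, and Theorem \ref{main2} is proved.

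\end{document}
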